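\documentclass[pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gap}{\mathrm{gap}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact Polynomial-Time Simulation of the Surface Code\\ under Realistic Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact tensor-network simulation of the surface code under non-Pauli noise takes time exponential in the lattice width. We remove this exponential cost whenever the process matrix of each single-qubit channel, read as a two-qubit state, is separable. The condition holds on a full-dimensional set of channels, which includes amplitude damping and systematic rotation of any strength. Our algorithm samples a syndrome and the accompanying logical operation of an $n$-qubit code exactly, in $\mathcal{O}(n^{3/2})$ operations. The condition is sharp: allowing any one additional channel makes high-precision sampling intractable, unless the polynomial hierarchy collapses. We also determine which single-qubit unitary errors are tractable.
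\end{abstract}

\maketitle

\noindent{\em Introduction. --- }
Predicting how a quantum memory responds to noise requires sampling measurements on a large entangled state. For Pauli noise, the stabilizer formalism does this efficiently~\cite{Gottesman}. Physical qubits also relax and precess, and these processes lie outside that formalism.

Darmawan and Poulin~\cite{DP} treated arbitrary single-qubit noise on the $W\times L$ surface code with a tensor network. Their exact algorithm costs $\mathcal{O}(LW^24^W)$ per sample, and they applied it to depolarizing noise, amplitude damping and systematic rotation.

Since then, the exponential factor has been removed in some special cases. Free-fermion methods~\cite{SFK,BEKP} handle $z$ rotations of $n$ qubits in time $\mathcal{O}(n^2)$~\cite{BEKP}, and extend to other planar graphs~\cite{VB} and to readout errors~\cite{MA}. Coherent $ZZ$ crosstalk reduces to this case, but becomes hard when combined with $z$ rotations~\cite{DKK}. Thermal relaxation is a mixture of stabilizer operations when $T_2\le T_1$~\cite{Garner}, a range that excludes pure amplitude damping. For other channels, large codes are reached by truncating a tensor network or a perturbation series~\cite{DP,BB,Hines}, or by quasiprobability sampling, whose cost at fixed noise strength is exponential~\cite{Bennink,Hakkaku,Myers}. To our knowledge, no exact polynomial-time algorithm has been given even for amplitude damping.

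In this work, we identify a set $\cS$ of channels for which a sample costs $\mathcal{O}(LW^2)$. Membership is decided by the positivity of a $4\times4$ matrix and does not require weak noise. The set has nonempty interior in the twelve-dimensional space of qubit channels, and it contains every noise model studied in Ref.~\cite{DP} (see Table~\ref{t:costs}). We then prove that $\cS$ cannot be enlarged, and we classify unitary errors completely. Unlike the hardness result of Ref.~\cite{DKK}, ours use single-qubit noise only.

The algorithm draws on three existing tools. These are the gate-by-gate sampling of Bravyi, Gosset and Liu~\cite{BGL}, the Pfaffian solution of planar Ising models~\cite{Kasteleyn,Fisher}, which is familiar from decoding~\cite{BSV,Bazzi}, and nested dissection~\cite{LRT,Wilson}.

\begin{table}[b]
\begin{tabular}{|l|c|c|}
\hline
Noise & Earlier work & This work\\
\hline
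$z$ rotation & $\mathcal{O}(n^2)$~\cite{BEKP} & $\mathcal{O}(n^{3/2})$\\
Amplitude damping & $2^{\mathcal{O}(\sqrt n)}$~\cite{DP} & $\mathcal{O}(n^{3/2})$\\
General channel in $\cS$ & $2^{\mathcal{O}(\sqrt n)}$~\cite{DP} & $\mathcal{O}(n^{3/2})$\\
\hline
\end{tabular}
\caption{Cost of one exact syndrome sample on a square code of $n$ qubits, at arbitrary noise strength.}
\label{t:costs}
\end{table}

\medskip
\noindent{\em Process matrices. --- }
Any single-qubit operator can be expanded as
\begin{equation}
K=\sum_{x,z\in\{0,1\}}a(x,z)X^xZ^z .
\end{equation}
We collect its coefficients in the vector $\ket K=\sum a(x,z)\ket{x,z}$. The process matrix $\chi=\sum_k\ket{K_k}\bra{K_k}$ of a channel with Kraus operators $K_k$ is then a density matrix of two fictitious qubits. One records bit flips and the other records phase flips.

We define $\cS$ as the set of channels for which $\chi$ is separable. Equivalently, the channel has Kraus operators of the \emph{product form}
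\begin{equation}
K=\big[f(0)+f(1)X\big]\big[g(0)+g(1)Z\big].
\label{e:product}
\end{equation}
Four such operators suffice, and Wootters' construction finds them~\cite{Wootters}. Separability between physical qubits is a known source of simulability~\cite{HN}. Here the code state is highly entangled, and the bipartition lies within a single noise process.

The condition is easy to test. Write the action of the channel on Bloch vectors as $\mathbf r\mapsto T\mathbf r+\mathbf t$.

\begin{lemma}\label{l:test}
A channel is in $\cS$ if and only if it remains completely positive when the signs of $T_{xz}$ and $t_x$ are both reversed.
\end{lemma}

The proof is in Supplemental Material~\ref{s:test}. In particular, every channel with $T_{xz}=t_x=0$ is in $\cS$. This covers Pauli noise, amplitude damping at any temperature, $z$ rotations, and all their compositions. More generally, it suffices that
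\begin{equation}
\lambda_{\min}(\chi)\ge \tfrac12\big(|T_{xz}|+|t_x|\big).
\label{e:sufficient}
\end{equation}
Thus $\cS$ contains a neighborhood of every Pauli channel whose four probabilities are positive.

\medskip
\noindent{\em Surface code tensor network. --- }
We use the layout of Ref.~\cite{DP}, with $n=WL$ qubits and odd $W\le L$. The logical operators $\overline X$ and $\overline Z$ run along the bottom and left boundaries, and $\Pi_s$ projects onto syndrome $s$.

Suppose that the Kraus operator $K_j$ acts on qubit $j$. Let $E=\bigotimes_jE_j$ be any Pauli operator with syndrome $s$, and put $A_j=E_j^\dagger K_j$. Since $\Pi_s=E\Pi_0E^\dagger$,
\begin{equation}
\Pi_s\Big(\bigotimes_jK_j\Big)\Pi_0=EM,\quad M=\Pi_0\Big(\bigotimes_jA_j\Big)\Pi_0 .
\label{e:frame}
\end{equation}
We regard $M$ as a $2\times2$ matrix on the code space.

Let $\mathcal X$ be the set of bit strings $u$ for which $X^u$ commutes with all checks. Such an operator acts on the code space as $\overline X^{[u]}$, where $[u]\in\{0,1\}$. Define $\mathcal Z$ and $[v]$ likewise for $Z^v$. Only these strings survive the projection in Eq.~\eqref{e:frame}. If $a_j$ denotes the coefficients of $A_j$, then
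\begin{equation}
M=\sum_{u\in\mathcal X,\,v\in\mathcal Z}\Big[\prod_ja_j(u_j,v_j)\Big]\overline X^{[u]}\overline Z^{[v]} .
\label{e:network}
\end{equation}
This network consists of two planar Ising models, coupled at every qubit. Its version for unitary noise is the eight-vertex model of Ref.~\cite{BB}.

Multiplication by a Pauli operator preserves the form~\eqref{e:product}. For noise in $\cS$, we can therefore take $a_j(u,v)=f_j(u)g_j(v)$ for every syndrome and every choice of Kraus operators. The two layers then separate, as at the decoupling point of the eight-vertex model~\cite{KW}:
\begin{gather}
M=(F_0+F_1\overline X)(G_0+G_1\overline Z),\label{e:factor}\\
F_\ell=\sum_{u\in\mathcal X:\,[u]=\ell}\prod_jf_j(u_j),\quad
G_\ell=\sum_{v\in\mathcal Z:\,[v]=\ell}\prod_jg_j(v_j).\nonumber
\end{gather}
Each of these four sums is a Pfaffian.

\medskip
\noindent{\em Simulation of error correction. --- }
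Let $\rho$ be a code state, possibly entangled with a noiseless reference qubit. As in Refs.~\cite{DP,BEKP}, we assume ideal check measurements and count arithmetic operations.

\begin{theorem}\label{t:main}
Let $\mathcal N=\bigotimes_j\cE_j$, with every $\cE_j\in\cS$. In $\mathcal O(LW^2)$ operations, one can sample a syndrome $s$, a Pauli operator $E$ with that syndrome, and a logical operator $M$, such that for every $s_0$
\begin{equation}
\mathbb E\left[\delta_{s,s_0}\frac{EM\rho M^\dagger E^\dagger}{\Tr(M\rho M^\dagger)}\right]=\Pi_{s_0}\mathcal N(\rho)\Pi_{s_0}.
\label{e:exact}
\end{equation}
In particular, $s$ has exactly the Born distribution.
\end{theorem}

\begin{proof}
We adapt the method of Ref.~\cite{BGL}, turning on the noise one qubit at a time. Initially $K_j=E_j=I$ for all $j$. At step $j$, we choose a product-form Kraus operator $K_j$ of $\cE_j$ together with a Pauli operator $E_j$. There are at most 16 candidates. We select one with probability proportional to $\Tr(M\rho M^\dagger)$, keeping the operators on all other qubits fixed. After step $n$, we output $E$, its syndrome, and $M$.

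Let $K^{(j)}$ be the product of the first $j$ Kraus operators, and define
\begin{equation}
p_j(K_1,\dots,K_j,s)=\Tr\big(\Pi_sK^{(j)}\rho K^{(j)\dagger}\big).
\end{equation}
We claim that after step $j$, the chosen Kraus operators and the syndrome of $E$ have distribution $p_j$. This is clear for $j=0$.

The syndromes of the four Pauli operators on qubit $j$ form a group $\Delta_j$ of order four. The projector $\sum_{d\in\Delta_j}\Pi_{s+d}$ commutes with $X_j$ and $Z_j$, and hence with every operator on that qubit. Because $\cE_j$ preserves the trace,
\begin{multline}
\sum_{K_j}\sum_{d\in\Delta_j}p_j(K_1,\dots,K_j,s+d)\\
=\sum_{d\in\Delta_j}p_{j-1}(K_1,\dots,K_{j-1},s+d).
\end{multline}
So the earlier Kraus operators and the coset $s+\Delta_j$ have the same joint distribution under $p_{j-1}$ and $p_j$. By Eq.~\eqref{e:frame}, step $j$ draws $K_j$ and an element of that coset from their conditional distribution under $p_j$. This proves the claim.

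At $j=n$, the probability $p_n$ cancels the denominator in Eq.~\eqref{e:exact}. Summing over Kraus operators and using Eq.~\eqref{e:frame} gives the right-hand side.

By Eq.~\eqref{e:factor}, each step needs a constant number of Pfaffians, so the cost is polynomial. The order of the qubits is arbitrary. Supplemental Material~\ref{s:contract} gives an order in which partial contractions can be reused, for a total cost of $\mathcal O(LW^2)$.
\end{proof}

To assess a decoder, take $\rho$ to be a half-encoded Bell state and apply the decoder's correction to each sample. The mean is exactly the Choi state of the syndrome-averaged logical channel. The infidelity of each sample lies in $[0,1]$, so its variance is at most its mean, as in Monte Carlo simulation of Pauli noise.

Repeated rounds cost $\mathcal O(LW^2)$ each. A round ends in a code state multiplied by a known Pauli operator, and $\cS$ is invariant under Pauli conjugation. Readout errors can be included by flipping the recorded syndrome bits, as in Ref.~\cite{MA}.

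One output of Ref.~\cite{DP} is not reproduced in general. That algorithm also evaluates the logical channel conditioned on $s$ alone, which allows optimal decoding. For unitary noise, this channel is given by our $M$. For nonunitary noise, we only sample its Kraus operators. An efficient evaluation throughout $\cS$ is not to be expected, because optimal decoding is $\#P$ hard already for site-dependent Pauli noise~\cite{FM}.

\medskip
\noindent{\em Hardness results. --- }
We now ask how much further exact simulation can go. Consider a code in the state $\ket0_L$, with a channel from a set $\mathcal F$ assigned to each qubit. We call $\mathcal F$ \emph{tractable} if a classical algorithm can sample the syndrome to total variation distance $2^{-m}$, in time polynomial in $m$ and the input length. Members of $\cS$ are specified by rational process matrices. The fixed channels $\cE$ and $U$ below may have algebraic entries.

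\begin{theorem}\label{t:max}
The set $\cS$ is tractable. For every single-qubit channel $\cE\notin\cS$, the set $\cS\cup\{\cE\}$ is intractable unless the polynomial hierarchy collapses to its third level.
\end{theorem}

The reason is that every entangled two-qubit state is distillable~\cite{HHH97}. Channels in $\cS$ can be arranged to act as wires and filters within the two Ising layers. These distill copies of $\chi$ into Bell pairs, which force a bit of one layer to equal a bit of the other. Two planar layers tied together in this way can encode any Boolean circuit. The proof is in Supplemental Material~\ref{s:encode} and~\ref{s:distill}.

There are tractable sets not contained in $\cS$. One is its mirror image, obtained by exchanging $X$ and $Z$. For a unitary error we can list all the possibilities. Let $\mathcal F_U$ consist of the identity channel and the unitary channels $PUP$, with $P$ a Pauli operator. This describes $U$ acting on an arbitrary subset of the qubits, in an arbitrary Pauli frame.

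\begin{theorem}\label{t:unitary}
Let $T$ be the Bloch rotation of $U$. The set $\mathcal F_U$ is tractable if $T_{xz}=0$, or $T_{zx}=0$, or $T_{yy}=\pm1$, or $U$ is a Clifford gate. In all other cases it is intractable unless the polynomial hierarchy collapses to its third level.
\end{theorem}

The proof is in Supplemental Material~\ref{s:unitary}. The easy cases resemble the matchgate, product and affine classes of planar counting problems~\cite{CaiFu}. A rotation about a generic axis is hard, however small its angle.

\medskip
\noindent{\em Conclusion. --- }
The factor $4^W$ in exact simulation of the surface code can be removed whenever the bit-flip and phase-flip parts of the noise are unentangled. This includes relaxation, dephasing and detuning at all strengths. Adding any channel in which the two parts are entangled makes the problem hard.

Our hardness results concern worst-case arrangements of the noise and exponentially small sampling error. They do not address uniform noise, or simulation to inverse-polynomial accuracy. We have not implemented the algorithm or analyzed its floating-point stability. Coherent faults inside the syndrome-extraction circuit also lie outside its scope.

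\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Testing separability}\label{s:test}

Here we prove Lemma~\ref{l:test}. Write $\sigma_0,\sigma_x,\sigma_y,\sigma_z$ for the Pauli matrices of the fictitious qubits, and expand $\chi$ in the basis $\sigma_a\otimes\sigma_b$. The term $\sigma_a\otimes\sigma_b$ represents the map $\mathcal A_a\circ\mathcal B_b$, where
\begin{equation}
\mathcal A_a(\rho)=\sum_{x,x'}(\sigma_a)_{xx'}X^x\rho X^{x'},\qquad
\mathcal B_b(\rho)=\sum_{z,z'}(\sigma_b)_{zz'}Z^z\rho Z^{z'} .
\end{equation}
The map $\mathcal A_x(\rho)=X\rho+\rho X$ sends $I\mapsto2X$ and $X\mapsto2I$, and annihilates $Y$ and $Z$. Each map $\mathcal A_x\circ\mathcal B_b$ therefore has a single nonzero entry in the Pauli basis. For $b=0,x,z,y$, these entries are
\begin{equation}
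I\mapsto4X,\qquad Z\mapsto4X,\qquad X\mapsto4I,\qquad Y\mapsto\pm4I .
\end{equation}
No other term contributes to them. Indeed, the maps $\mathcal A_0\circ\mathcal B_b$ give the entries $I\mapsto I$, $Z\mapsto I$, $X\mapsto X$ and $Y\mapsto X$, while $\mathcal A_y$ and $\mathcal A_z$ have range in the span of $Y$ and $Z$.

For a channel, the entries $I\mapsto X$ and $Z\mapsto X$ are $t_x$ and $T_{xz}$. The entries $X\mapsto I$ and $Y\mapsto I$ vanish by trace preservation. Reversing $t_x$ and $T_{xz}$ is thus the same as substituting $\sigma_x\to-\sigma_x$ on the first fictitious qubit, and it yields the process matrix
\begin{equation}
\chi'=\chi-\tfrac12\big(t_x\,\sigma_x\otimes\sigma_0+T_{xz}\,\sigma_x\otimes\sigma_x\big).
\label{e:reflected}
\end{equation}
The substitution is a partial transposition followed by conjugation with $\sigma_z$. A two-qubit state is separable exactly when its partial transpose is positive semidefinite~\cite{PPT}. This proves the lemma, and Eq.~\eqref{e:sufficient} follows from Eq.~\eqref{e:reflected}.

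\section{Contracting the network}\label{s:contract}

This section establishes the running time in Theorem~\ref{t:main} and the tractability of $\cS$.

\medskip
\noindent{\em Pfaffian form --- }
Let $\Lambda$ be the plane graph with one vertex for each $x$ check, one for the top boundary and one for the bottom boundary. Each qubit is an edge, joining either its two $x$ checks or its single $x$ check and the adjacent boundary. The operator $Z^v$ is a stabilizer exactly when $v$ is an even subgraph of $\Lambda$, meaning that it has even degree at every vertex. If $\bar z$ is the support of $\overline Z$, then
\begin{equation}
G_\ell=\sum_{v\ {\rm even}}\ \prod_j h_j(v_j),\qquad h_j(v)=g_j(v\oplus\ell\bar z_j).
\end{equation}
The sums $F_\ell$ have the same form on the graph $\Lambda'$ built from the $z$ checks and the other two boundaries.

We convert this sum to perfect matchings by a variant of Fisher's construction~\cite{Fisher}.
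\begin{enumerate}
\item Split each vertex of degree greater than three into a path of degree-three vertices, and give the new edges weights $h=(1,1)$. Boundary vertices are split along their boundaries. Each even subgraph extends uniquely to the new edges.
\item Replace each degree-three vertex by a triangle, and each degree-two vertex by two adjacent nodes. These internal edges have weight one, and each node receives one of the original edges.
\item Replace each edge from step 1 by a path of three edges with weights $h(0)$, $h(1)$ and $1$.
\end{enumerate}
A perfect matching uses either the two outer edges of such a path ($v=0$) or its middle edge ($v=1$). It can be completed inside a vertex exactly when an even number of incident paths have $v=1$, and the completion is unique.

Kasteleyn's theorem~\cite{Kasteleyn} now gives $G_\ell=\pm\mathrm{Pf}(J)$. Here $J$ is the weighted adjacency matrix, antisymmetrized by an orientation that is found in linear time. Neither the orientation nor the sign depends on the weights.

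Assign every edge to a nearby qubit, giving qubit $j$ the edges that carry $h_j$. Then $J=\sum_jJ_j$, where $J_j$ has $\mathcal O(1)$ entries and depends only on the weights of qubit $j$. Each node is involved only with qubits within a constant distance of it. With one Grassmann variable per node,
\begin{equation}
\mathrm{Pf}(J)=\int d\theta\,\prod_j\exp\big(\tfrac12\theta^TJ_j\theta\big).
\end{equation}

\medskip
\noindent{\em Partial contractions --- }
For a set $R$ of qubits, call a variable \emph{interior} if all its edges are assigned to $R$. Call it a \emph{boundary} variable if some but not all are. Let $\Psi_R$ be the product of the factors with $j\in R$, integrated over the interior variables. If $R$ has $b$ boundary variables $\theta$, we store
\begin{equation}
\Psi_R=c\int d\eta\,\exp\big[\tfrac12(\theta,\eta)^TB\,(\theta,\eta)\big],
\label{e:reduced}
\end{equation}
where $B$ is antisymmetric and $\eta$ is an ordered list of at most $b$ interior variables.

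This form can always be reached, even when some weights or minors vanish. As long as $B$ has a nonzero entry between two variables of $\eta$, integrate out that pair. This multiplies $c$ by the entry and a known permutation sign, and replaces $B$ by a Schur complement. When no such entry remains, the integral over $\eta$ produces one linear form in $\theta$ for each remaining variable. If there are more than $b$ of these, their product vanishes and we record $\Psi_R=0$.

To \emph{merge} two disjoint sets, multiply their expressions, add the newly interior variables to $\eta$, and reduce again. If both sets have $\mathcal O(b)$ boundary variables, this takes $\mathcal O(b)$ eliminations of cost $\mathcal O(b^2)$ each.

Merging a set with its complement gives $\mathrm{Pf}(J)$, up to a sign fixed by the sequence of merges. That sign is common to $G_0$ and $G_1$, and likewise to $F_0$ and $F_1$. It changes only the overall sign of $M$.

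\medskip
\noindent{\em Order of the qubits --- }
Bisect the lattice recursively, always halving the longer side, until single qubits remain. Working upward through this tree, compute the contraction $\Psi^0_R$ of every rectangle $R$ with $A_j=I$. Here and below, all four sums are handled in parallel.

We now define a procedure that visits a rectangle $R$. It receives the current contraction $\Psi_{R^c}$ of the complement, performs the sampling steps for the qubits in $R$, and returns the updated $\Psi_R$.
\begin{itemize}
\item If $R$ is a single qubit, merge $\Psi_{R^c}$ with the factor for each candidate $(K_j,E_j)$. This gives each candidate's $M$. Sample a candidate and return its contraction.
\item Otherwise, let $R_1$ and $R_2$ be the halves of $R$. Merge $\Psi_{R^c}$ with $\Psi^0_{R_2}$, and visit $R_1$. Merge $\Psi_{R^c}$ with the returned $\Psi_{R_1}$, and visit $R_2$. Return the merger of $\Psi_{R_1}$ and $\Psi_{R_2}$.
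\end{itemize}
Visiting the whole lattice carries out the algorithm of Theorem~\ref{t:main}.

Every rectangle either spans the width of the code or has bounded aspect ratio. A rectangle with shorter side $w$ therefore has $\mathcal O(w)$ boundary variables, and these are also the boundary variables of its complement. Its merges cost $\mathcal O(w^3)$. The tree has $\mathcal O(LW/w^2)$ rectangles with shorter side in $(w/2,w]$. The total cost is
\begin{equation}
\sum_{w=W,\,W/2,\,W/4,\dots}\mathcal O(LWw)=\mathcal O(LW^2).
\end{equation}

\medskip
\noindent{\em Finite precision --- }
For rational $\chi$, finding four product-form Kraus operators is a semialgebraic problem in a fixed number of variables. It can be solved to $m'$ bits in polynomial time~\cite{BPR}. Round $f$ and $g$ to complex rationals, and shrink them by a factor $1-\mathcal O(2^{-m'})$, so that
\begin{equation}
I-\sum_kK_k^\dagger K_k=d_0I+d_xX+d_yY+d_zZ,\qquad |d_x|+|d_y|+|d_z|\le d_0=\mathcal O(2^{-m'}).
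\end{equation}
This deficit is a nonnegative rational combination of $I$, $I\pm X$, $I\pm Y$ and $I\pm Z$. Each of these is proportional to $K^\dagger K$ for one of the product-form operators $I$, $I\pm X$, $(I\pm X)(I+iZ)$ and $I\pm Z$. Adding those operators with the corresponding rational weights gives an exactly trace-preserving channel, within $\mathcal O(2^{-m'})$ of the original in diamond norm.

We run the algorithm on these channels in rational arithmetic. The intermediate entries are ratios of Pfaffians of submatrices of partial sums of the $J_j$, so they have polynomial bit length. Taking $m'=m+\mathcal O(\log n)$, and making each random choice to the same precision, shows that $\cS$ is tractable.

\section{Encoding a counting problem}\label{s:encode}

For a Boolean circuit $\varphi$, let $\gap=\sum_y(-1)^{\varphi(y)}$. Deciding whether $\gap=0$ is $\mathsf{C_=P}$ complete. In both hardness proofs we construct, in polynomial time, a noise assignment and a syndrome $s$ whose probability is
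\begin{equation}
p(s)=c\,(\gap^2+\xi),\qquad|\xi|\le\tfrac1{10},
\label{e:goal}
\end{equation}
where $c\ge2^{-\mathrm{poly}(|\varphi|)}$ is efficiently computable.

This is sufficient. Tractability would give a polynomial-time sampler with error $c/10$. It would output $s$ with probability at most $c/5$ if $\gap=0$, and at least $4c/5$ otherwise. Approximate counting~\cite{Stockmeyer} distinguishes these cases in $\mathsf{BPP^{NP}}$. Since $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{C_=P}$~\cite{TO}, the hierarchy would collapse to its third level.

We first express $\gap$ as a planar sum. Square brackets around a condition denote its indicator.

\begin{lemma}\label{l:circuit}
Fix $w\neq0$ with $w^4\ne1$. From $\varphi$, one can construct in polynomial time a plane graph with a bit on each vertex, vertex factors that are products of $(-1)^y$ and $w^y$, and edge factors $w^{y\oplus y'}$ or $[y\ne y']$, whose partition function is $\kappa\cdot\gap$. Here $\kappa$ is a known power of a nonzero constant, with exponent linear in the size of the graph.
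\end{lemma}

\begin{proof}
Let $\lambda=w/(1+w^2)$. Summing over one auxiliary bit $r$ gives
\begin{equation}
H(y,y')=\sum_r(-1)^rw^{2r}w^{r\oplus y}w^{r\oplus y'}=(1-w^4)\,\lambda^{y+y'}\,[yy'=0].
\end{equation}
The factor $[y\neq y']$ supplies negation, and $w^{r\oplus0}$ is a vertex factor. We can therefore attach $H(1-y,0)=(1-w^4)\lambda^{1-y}$ to $y$, and similarly to $y'$. The result is a nonzero constant times $[yy'=0]$. With negations, this gives every two-literal clause.

The relation $y_3=\mathrm{NAND}(y_1,y_2)$ is the product of $[y_1\vee y_3]$, $[y_2\vee y_3]$ and
\begin{equation}
1-y_1y_2y_3=\sum_r(-1)^r[r\le y_1][r\le y_2][r\le y_3].
\end{equation}
This gadget is planar, with $y_1,y_2,y_3$ on its outer face. Convert $\varphi$ to a planar NAND circuit using crossovers~\cite{McColl}. Replace each gate by the gadget, and put the factor $(-1)^y$ on the output bit.
\end{proof}

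Next we show how to draw graphs in the two layers of Eq.~\eqref{e:network}. A \emph{diagram} is a pair of plane graphs $\Gamma,\Gamma'$ of maximum degree three, superimposed so that they meet only where an edge of one crosses an edge of the other.

\begin{lemma}\label{l:draw}
A diagram can be drawn in polynomial time in the bulk of a surface code, with the edges of $\Gamma$ and $\Gamma'$ as paths of even length in $\Lambda$ and $\Lambda'$. Each crossing is one shared qubit, and no other qubit is shared. If $A_j=I$ off the drawing, then $M$ is a scalar, equal to the sum of $\prod_ja_j(u_j,v_j)$ over even subgraphs $v$ of $\Gamma$ and $u$ of $\Gamma'$. In this sum, $v_j=0$ off $\Gamma$ and $u_j=0$ off $\Gamma'$.
\end{lemma}

\begin{proof}
In the bulk, $\Lambda$ and $\Lambda'$ are mutually dual square lattices. Regard the crossings as vertices of degree four, and take an orthogonal grid drawing that preserves the embedding~\cite{Tamassia}. Different connected components can be drawn apart. Magnify the drawing by ten and shift $\Gamma'$ by $(\frac12,\frac12)$. Then $\Gamma$ lies on $\Lambda$, $\Gamma'$ lies on $\Lambda'$, and each crossing is a single qubit.

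Off the drawing, $A_j=I$ forces $u_j=v_j=0$. Now view the qubits that lie only on $\Gamma'$ as edges of $\Lambda$. They are transverse to $\Gamma'$, and two of them share a vertex only at a bend or branch of $\Gamma'$. They thus form paths of at most three edges, which have no vertex in common with $\Gamma$. An even subgraph cannot use such a path, so $v$ is supported on $\Gamma$. The same argument applies to $u$. Neither string reaches the boundary, so $[u]=[v]=0$.
\end{proof}

The paths can be lengthened as needed by subdividing edges beforehand.

We turn the graph of Lemma~\ref{l:circuit} into a diagram as follows. Each vertex becomes a small cycle in $\Gamma$, which carries one bit. Each edge factor becomes a separate component of $\Gamma$, made of three parallel edges. If its outer edges carry $y$ and $y'$, then its middle edge carries $y\oplus y'$, and we put the factor there. Each outer edge must finally be set equal to the adjacent vertex cycle. We call this constraint a \emph{link}.

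It remains to realize links, together with the weights $1$, $(-1)^y$, $w^y$ and $[y=1]$ on edges of $\Gamma$, up to known nonzero constants.

\section{Distilling the process matrix}\label{s:distill}

We prove the hardness part of Theorem~\ref{t:max}. Let $\chi$ be the entangled process matrix of $\cE$. We take $w=2$, $s=0$ and $E=I$, so that $p(0)$ is the sum of $|M|^2$ over all choices of Kraus operators.

\medskip
\noindent{\em Weights and crossings --- }
For any pair $g$ of complex rationals and a small rational $\mu>0$, consider the channel with Kraus operators
\begin{equation}
\mu\,[g(0)+g(1)Z],\qquad\sqrt{q_+}\,\ket1\bra0,\qquad\sqrt{q_-}\,\ket0\bra1,\qquad q_\pm=1-\mu^2|g(0)\pm g(1)|^2 .
\end{equation}
It lies in $\cS$ and has a rational process matrix. The last two operators have coefficients only at $x=1$. They drop out on a qubit that lies only on $\Gamma$, where $u_j=0$. Such a qubit therefore contributes the weight $\mu g(v_j)$. The Hadamard conjugate of this channel is also in $\cS$, and it does the same on $\Gamma'$. So all rational edge weights are available in both layers.

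At a crossing, the unitary $(I+iX)(I+iZ)/2$ contributes $i^ui^v/2$. Edge weights cancel the phases, leaving a \emph{blank} crossing that has no effect on the sum.

\medskip
\noindent{\em Gadgets --- }
A \emph{gadget} is a piece of diagram in a box, with one lead of $\Gamma'$ and one lead of $\Gamma$ on each of two opposite sides. By parity, both $\Gamma'$ leads carry the same bit $u$, and both $\Gamma$ leads carry the same bit $v$. For fixed Kraus operators, summing over the internal bits gives a vector indexed by $(u,v)$. Summing the outer products of these vectors over Kraus operators gives an unnormalized two-qubit state $\omega$.

Two weighted edges give any rational pure product state. Two edges that cross twice, once at $\cE$ and once at a blank crossing, give $\omega\propto\chi$.

Two gadgets can be joined in series. They can also be joined in parallel, by branching the leads at degree-three vertices, with one blank crossing on each side. These operations conjugate $\omega_1\otimes\omega_2$ by
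\begin{equation}
V_{\rm ser}\ket{u,v}\ket{u',v'}=\delta_{uu'}\delta_{vv'}\ket{u,v},\qquad
V_{\rm par}\ket{u,v}\ket{u',v'}=\ket{u\oplus u',v\oplus v'} .
\end{equation}
Joining a gadget to a pure product gadget applies a local filter to each fictitious qubit. The filters are diagonal in the $\sigma_z$ basis for a series connection, and in the $\sigma_x$ basis for a parallel one. By the Euler and singular-value decompositions, products of such matrices give all $2\times2$ matrices. A dense set of local filters is therefore available.

Let $\beta_{pq}=\sum_r(-1)^{qr}\ket{r,r\oplus p}$, and let $\Phi$ be the projector onto $\beta_{00}$. We measure the fidelity of a normalized gadget state with $\Phi$.

\begin{lemma}\label{l:distill}
For each $m$ there is a gadget of size $\mathcal O(m^2)$ whose state has infidelity at most $2^{-m}$ and trace at least $2^{-\mathcal O(m^2)}$. The gadget and its state can be computed in time polynomial in $m$.
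\end{lemma}

\begin{proof}
We first reach any fixed infidelity $\epsilon_0>0$ at constant size. Local filters can turn any entangled two-qubit state into one of fidelity $F>1/2$~\cite{HHH97}. The recurrence of Ref.~\cite{BBPSSW} takes two copies of such a state, applies random local unitaries and a bilateral CNOT, and keeps the target outcomes $00$ and $11$. Its output has fidelity
\begin{equation}
F'=\frac{F^2+(1-F)^2/9}{F^2+2F(1-F)/3+5(1-F)^2/9},
\end{equation}
which exceeds $F$ for $1/2<F<1$.

This output is a mixture of branches, each consisting of local unitaries followed by $V_{\rm ser}$. Some branch with nonzero trace thus has fidelity at least $F'$. Choosing such a branch repeatedly gives a nondecreasing sequence of fidelities, which tends to one because $F'$ is continuous. After finitely many steps the infidelity is strictly below $\epsilon_0$. It stays so when the finitely many filters are replaced by close rational approximations. The resulting gadget depends only on $\cE$ and $\epsilon_0$.

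We next converge quadratically by detecting bit flips and then phase flips, in the spirit of Ref.~\cite{Deutsch}. Apply $V=V_{\rm par}(V_{\rm ser}\otimes V_{\rm ser})$ to four copies of a normalized state $\omega$ with infidelity $\epsilon$. Direct calculation gives
\begin{equation}
V_{\rm ser}\,\beta_{pq}\otimes\beta_{p'q'}=\delta_{pp'}\,\beta_{p,q\oplus q'},\qquad
V_{\rm par}\,\beta_{pq}\otimes\beta_{p'q'}=2\delta_{qq'}\,\beta_{p\oplus p',q}.
\end{equation}
Hence $V\beta_{00}^{\otimes4}=2\beta_{00}$, and $V$ annihilates every product of Bell states with exactly one factor different from $\beta_{00}$.

The products with two or more such factors have total weight at most $6\epsilon^2$ in $\omega^{\otimes4}$. The output therefore has weight at most $6\|V\|^2\epsilon^2$ orthogonal to $\Phi$. By the triangle inequality, the square root of its trace is at least $(1-\epsilon)^2/\sqrt2-\sqrt6\|V\|\epsilon$. For small $\epsilon$, the trace is thus bounded below by a constant, and the new infidelity is at most $C\epsilon^2$ for an absolute constant $C\ge1$.

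Choose $\epsilon_0\le1/(2C)$ small enough for these bounds to hold. After $k$ iterations, the size is $\mathcal O(4^k)$, the infidelity is at most $2^{-2^k}$, and the trace is at least $2^{-\mathcal O(4^k)}$. Take $k=\lceil\log_2m\rceil$. The recursion can be evaluated exactly in a fixed number field, with $\mathcal O(4^k)$ bits per entry.
\end{proof}

\medskip
\noindent{\em Completing the reduction --- }
For each link, draw a cycle of $\Gamma'$ and couple it by a gadget to each of the two edges to be linked. If the gadgets were exactly $\Phi$, summing over the bit $r$ of this cycle would give $\frac12\sum_r\delta_{ry}\delta_{ry'}=\frac12\delta_{yy'}$, as required.

Let $N$ be the size of the diagram outside the gadgets, and let $Q\le N$ be the number of gadgets. Summing over all bits outside the gadgets gives
\begin{equation}
p(0)=c_1\bra\Omega\omega^{\otimes Q}\ket\Omega,\qquad
\bra\Omega\Phi^{\otimes Q}\ket\Omega=2^{-Q}\kappa^2\,\gap^2 .
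\end{equation}
Here $\omega$ is the normalized gadget state. The vector $\Omega$ is independent of $m$ and has norm $2^{\mathcal O(N)}$. The factor $c_1\ge2^{-\mathrm{poly}(N,m)}$ collects the gadget traces and the constants from individual qubits, and is efficiently computable.

By Lemma~\ref{l:distill}, $\|\omega^{\otimes Q}-\Phi^{\otimes Q}\|_1\le2Q\,2^{-m/2}$. Since $|\kappa|\ge2^{-\mathcal O(N)}$, some $m=\mathcal O(N)$ gives Eq.~\eqref{e:goal} with $c=c_12^{-Q}\kappa^2$. This proves Theorem~\ref{t:max}.

\section{Classifying unitary errors}\label{s:unitary}

We prove Theorem~\ref{t:unitary}. Up to a phase, $U=k_0-i(k_1X+k_2Y+k_3Z)$ for a real unit vector $k$. Its coefficient matrix, with rows labeled by $x$ and columns by $z$, and the relevant entries of $T$ are
\begin{equation}
a=\begin{pmatrix}k_0&-ik_3\\-ik_1&k_2\end{pmatrix},\qquad
T_{xz}=2(k_1k_3+k_0k_2),\quad T_{zx}=2(k_1k_3-k_0k_2),\quad T_{yy}=k_0^2+k_2^2-k_1^2-k_3^2 .
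\end{equation}

\medskip
\noindent{\em Tractable cases --- }
Each of the four conditions holds for the identity and is preserved by Pauli conjugation. If $T_{xz}=0$, Theorem~\ref{t:main} applies, with arithmetic in a fixed number field. If $T_{zx}=0$, it applies after exchanging $X$ and $Z$. These two cases are a $z$ rotation and an $x$ rotation applied in succession, and could also be treated by running the algorithm of Ref.~\cite{BEKP} twice. Clifford errors are handled by stabilizer simulation~\cite{Gottesman}.

If $T_{yy}=\pm1$, each $a_j$ is supported on a single value of $u_j\oplus v_j$. Any two contributing terms of Eq.~\eqref{e:network} then differ by $(y,y)$, for some $y\in\mathcal X\cap\mathcal Z$. Such a string has even parity on every face, so its entry in row $i$ and column $i'$ has the form $\alpha_i\oplus\beta_{i'}$. For odd $W$ and $L$, each pair of adjacent rows, and each pair of adjacent columns, is joined by a two-qubit boundary check. Hence $y$ is constant. The sum has at most two terms, which linear algebra finds. The sampler of Theorem~\ref{t:main} needs only the values of $M$, so it runs in polynomial time.

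\medskip
\noindent{\em Hard cases --- }
Now suppose that none of the four conditions holds. Let $b(x,z)=a(x,z)^2$. This matrix is real, and
\begin{equation}
\det b=(k_0k_2)^2-(k_1k_3)^2=-\tfrac14T_{xz}T_{zx}\ne0 .
\end{equation}
Since $T_{yy}\neq\pm1$, the matrix $a$ is neither diagonal nor antidiagonal. It therefore has at least three nonzero entries.

We are free to choose both the noise $K_j=PUP$ and the operator $E$, whose syndrome will be $s$. So $A_j$ can be any operator $P'UP$ with $P,P'$ Pauli, up to a phase. Its coefficients can be any of
\begin{equation}
a(u\oplus\alpha,v\oplus\beta)\,(-1)^{\gamma u+\delta v},\qquad\alpha,\beta,\gamma,\delta\in\{0,1\}.
\label{e:available}
\end{equation}
In the diagram below, every edge has an even number of crossings. By Lemma~\ref{l:draw}, its other qubits can be grouped in pairs.

\emph{Wires and signs.} Some row $\alpha$ of $a$ has no zero entry. Two qubits of $\Gamma$ with weights $a(\alpha,v)$ and $a(\alpha,v\oplus1)$ contribute a nonzero constant. A column without zeros does the same on $\Gamma'$. The signs $(-1)^u$ and $(-1)^v$ come from Eq.~\eqref{e:available}. The weight $[v=1]$ comes from two noiseless qubits with $E_j=Z$.

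\emph{Links.} Let a cycle of $\Gamma'$, carrying the bit $r$, cross each of the two edges to be linked twice. Use the coefficients $a(r,y)$ at the first two crossings and $a(r\oplus1,y'\oplus1)$ at the other two. With signs included, the cycle contributes
\begin{equation}
(-1)^y\sum_r(-1)^r\,b(r,y)\,b(r\oplus1,y'\oplus1)=\det b\cdot\delta_{yy'} .
\end{equation}

\emph{The weight $w^y$.} Suppose that some row $\alpha$ of $a$ has two nonzero entries of different modulus. Two qubits with weight $a(\alpha,v)$ then give $w=[a(\alpha,1)/a(\alpha,0)]^2$, which is nonzero and has $|w|\neq1$. If some column has this property instead, we exchange the roles of the two layers throughout.

Otherwise, all nonzero entries of $a$ have the same modulus. If there were four, every $k_i$ would be $\pm\frac12$ and $U$ would be a Clifford gate. So there are exactly three, and the nonzero entries of $b$ are $\pm\frac13$. A small cycle of $\Gamma'$ that crosses an edge twice gives the weight $\sum_r(\pm1)^rb(r,y)$. Choose the sign so that the two entries of the full column add. The two values of the weight then have moduli $\frac23$ and $\frac13$, so $|w|\in\{2,\frac12\}$.

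In each case, all the ingredients of Sec.~\ref{s:encode} are realized exactly. Hence $M$ equals $\gap$ times a known product of polynomially many nonzero constants, drawn from a finite set. Since $p(s)=|M|^2$, Eq.~\eqref{e:goal} holds with $\xi=0$. This proves Theorem~\ref{t:unitary}.

\end{document}
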